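# A short proof of the equilibrium theorem for mutual holding with default

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Djete, Guo and Touzi on mutual holding with defaultable agents says that an absorbed McKean–Vlasov equation with discontinuous volatility has a weak solution, and that every solution is a mean field equilibrium. We derive both parts from one estimate, obtained by applying Itô's formula to the difference of two independent copies of a process. The proof uses no smoothing of coefficients, no analysis of hitting times and no backward SDE.

One hypothesis of the existence statement must be corrected: as printed in the arXiv version, that statement is false, and we give a counterexample. We also show that an equilibrium exists without this hypothesis if agents may take fractional positions where they are indifferent.

## 1. Results

### The model

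Fix $T>0$, $q>1$ and a law $\rho$ on $\mathbb R_+=[0,\infty)$ with a finite $q$-th moment. Let $\mathcal P_1$ be the set of laws $m$ on $\mathbb R_+$ with finite mean $\bar m$. Write $\mathcal W_1$ for the Wasserstein distance and put $p(m)=m((0,\infty))$. Throughout we assume:

**(L)** The Borel maps $b,\sigma:[0,T]\times\mathbb R\times\mathcal P_1\to\mathbb R$ are Lipschitz and of linear growth in $(x,m)$, uniformly in $t$, and $\sigma\ge2\lambda>0$.

Let $c=c(t,m)$ be the root of
$$(1+p(m))\,c=\int_{(0,\infty)}\big(b(t,y,m)+c\big)^+m(dy),$$
and define the following functions of $(t,x,m)$:
$$\theta=\mathbf 1_{\{b+c>0\}},\qquad B=\frac{b+c}{1+p\theta},\qquad \Sigma=\frac{\sigma}{1+p\theta}.$$
The equilibrium equation of [4] is
$$dX_t=\mathbf 1_{\{X_t>0\}}\big[B(t,X_t,\mu_t)\,dt+\Sigma(t,X_t,\mu_t)\,dW_t\big],\qquad \mu_t=\mathcal L(X_t)\in\mathcal P_1,\quad\mu_0=\rho. \tag{E}$$
As in [4], solutions are nonnegative and absorbed at $0$.

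A *strategy* is a measurable map $\pi:[0,T]\times\mathbb R^2\to[0,1]$. Let $X$ be an absorbed diffusion with law $\mu$ and with coefficients $B^\mu(t,x),\Sigma^\mu(t,x)$ on $x>0$. The pair $(\pi,\mu)$ is an *equilibrium* for the utility $U$ if the following two conditions hold, with integrals in $y$ taken over $(0,\infty)$.

* *Consistency:*
$$B^\mu(t,x)=\frac{b(t,x,\mu_t)+\int\pi(t,x,y)B^\mu(t,y)\,\mu_t(dy)}{1+\int\pi(t,y,x)\,\mu_t(dy)},\qquad \Sigma^\mu(t,x)=\frac{\sigma(t,x,\mu_t)}{1+\int\pi(t,y,x)\,\mu_t(dy)}.$$
* *Optimality:* $\mathbb E^\beta U(X_T)\le\mathbb E\,U(X_T)$ for every strategy $\beta$, where
$$\frac{d\mathbb P^\beta}{d\mathbb P}=e^{\int_0^T\psi\,dW-\frac12\int_0^T\psi^2dt},\qquad \psi_t=\frac{\int(\beta-\pi)(t,X_t,y)\,B^\mu(t,y)\,\mu_t(dy)}{\sigma(t,X_t,\mu_t)}.$$

Two conventions need comment. Uniform linear growth is used in [4] without being listed. Also, [4] asks admissible laws to have square-integrable coefficients. This follows from our moment bound if $q\ge2$, and is clear if $b,\sigma$ are bounded. For $q<2$ it must be read as $q$-integrability, as one sees by taking $b=0$, $\sigma=1+|x|$ and $\rho$ without a second moment.

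### What was known

Djete and Touzi [5] introduced and solved the game without default. Cui, Deng and Xiang [3] treat a graphon version of that game. Default was introduced by Djete, Guo and Touzi [4]. All references to [4] are to the arXiv version of March 2023; I have not examined the journal version.

Their Assumption 3.2 is (L) together with one of two alternatives:

* **(A1)** For each $m$, $b(t,x,m)\le0$ for a.e. $(t,x)$.
* **(A2)** For all $\eta\ge0$, all $m$ and a.e. $t$, the map $(x',m')\mapsto\mathbf 1_{\{b(t,x',m')+\eta>0\}}$ is continuous at $(x,m)$ for a.e. $x$.

Their main result, Theorem 3.3, asserts under this assumption the two conclusions of Theorem 1 below, with $U$ also Lipschitz.

I know of no proof other than theirs. For existence, it regularises the Heaviside function, the coefficients and the initial law, and solves an auxiliary McKean–Vlasov equation involving the running minimum. It then passes to the limit, in a seven-step argument that relies on [5, Proposition 9.1]. For optimality, it solves a backward SDE and refers to [5] for the key inequality $Z\ge0$.

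### What is proved here

Give $\mathcal P_1$ the metric $d(m,m')=\mathcal W_1(m,m')+|p(m)-p(m')|$. Our hypothesis is (A2) with the constant $\eta$ replaced by the threshold $c(t,m')$ that it stands for:

**(C)** For a.e. $t$ the following holds: for every $m$, the map $\theta(t,\cdot,\cdot)$ is continuous at $(x,m)$ for a.e. $x>0$.

**Theorem 1.** *Assume (L).*

1. *If (C) holds, then (E) has a weak solution with $\mathbb E\sup_{t\le T}X_t^q<\infty$.*
2. *Let $X$ be any weak solution of (E), and let $\pi^*(t,x,y)=\mathbf 1_{\{B(t,y,\mu_t)>0\}}$. Then $(\pi^*,\mathcal L(X))$ is an equilibrium for every nondecreasing $U:\mathbb R_+\to\mathbb R$.*

Part 2 is stronger than in [4], since it needs neither (A1), (A2) nor a Lipschitz utility. Part 1 covers the following cases.

* **(A1).** By continuity and separability, $b(t,\cdot,\cdot)\le0$ for a.e. $t$. Then $c=0$ and $\theta=0$.
* **(A2), with continuity understood jointly in $(x,m,\eta)$** and with one null set of times for all $(m,\eta)$. This implies (C) because $c(t,\cdot)$ is continuous (Section 2). The corresponding assumption in [3] does list $\eta$ among the variables.
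* In particular, every $b$ whose level sets $\{x:b(t,x,m)=-\eta\}$, $\eta\ge0$, are null. Examples are $b>0$, and $b$ strictly monotone in $x$.

I do not prove part 1 under (A2) read literally, because that statement is false.

**Proposition 2.** *There is a bounded $b$ satisfying (L) and (A2), with $\sigma=1$ and $\rho=\delta_1$, for which (E) has no weak solution on any interval $[0,T]$.*

The gap is in step (vi) of [4, Section 4.1], which uses that the limit process spends no time in $\{B=0\}$. This is true when the level sets above are null, but (A2) allows $b$ to be flat.

The existence of an equilibrium nevertheless holds under the printed assumption, and indeed under (L) alone.

**Theorem 3.** *Assume only (L). There is a pair $(\pi,\mathcal L(X))$, with $\mathcal L(X_0)=\rho$ and $\mathbb E\sup_{t\le T}X_t^q<\infty$, that is an equilibrium for every nondecreasing $U$. The drift of $X$ is that of (E), and $\pi(t,x,y)=\mathbf 1_{\{B(t,y,\mu_t)>0\}}$ whenever $B(t,y,\mu_t)\ne0$.*

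The main contribution is the proof of Theorem 1 in Sections 2–4, which uses only textbook stochastic calculus and weak convergence. Proposition 2 and Theorem 3 appear to be new. They are proved in Section 5 and are not needed for Theorem 1.

## 2. Preliminaries

### The threshold

The number $c(t,m)$ is the zero of
$$G_{t,m}(r)=(1+p(m))\,r-\int_{\mathbb R_+}\big(b(t,y,m)+r\big)^+m(dy)+(1-p(m))\big(b(t,0,m)+r\big)^+ .$$
This function is continuous in $r$ with slope at least $1$, and $-\int b^+dm\le G_{t,m}(0)\le0$. So $c$ exists, is unique and Borel, and satisfies $0\le c\le\int b^+dm$.

For fixed $t$ and $r$, the map $m\mapsto G_{t,m}(r)$ is $d$-continuous. Hence
$$|c(t,m')-c(t,m)|\le|G_{t,m'}(c(t,m))|\to0\quad\text{as }d(m',m)\to0 .$$
It follows that $B=(b+c)^+/(1+p)-(b+c)^-$ is continuous in $(x,m)$ and uniformly Lipschitz in $x$. Moreover,
$$|B|+\sigma\le C(1+|x|+\bar m),\qquad \lambda\le\frac\sigma2\le\Sigma\le\sigma,\qquad c=\int_{(0,\infty)}B^+\,dm. \tag{1}$$

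### The estimate

The next lemma is a one-dimensional form of Krylov's estimate [9, Chapter 2]. Its proof is in the spirit of the interaction functionals of Bony and Varadhan.

**Lemma 4.** *Let $dX=\alpha\,dt+\gamma\,dW$, with $M=\mathbb E\sup_{t\le T}|X_t|+\mathbb E\int_0^T|\alpha_t|\,dt<\infty$. Let $I$ be an open interval such that $|\gamma_t|\ge\lambda$ whenever $X_t\in I$. Then for a.e. $t$ the restriction $\nu_t$ of $\mathcal L(X_t)$ to $I$ has a density $f_t$, and*
$$\int_0^T\|f_t\|_{L^2}^2\,dt\le M/\lambda^2.$$

*Proof.* Let $j_\varepsilon$ be the centred Gaussian density of variance $\varepsilon$. Define $\Phi$ by $\Phi''=j_\varepsilon*j_\varepsilon$ and $\Phi(0)=\Phi'(0)=0$. Then $|\Phi'|\le\frac12$ and $0\le\Phi(z)\le|z|/2$.

Let $(\tilde X,\tilde\alpha,\tilde\gamma)$ be an independent copy of $(X,\alpha,\gamma)$. Itô's formula for $\Phi(X-\tilde X)$, with the usual localisation, gives
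$$\lambda^2\int_0^T\|j_\varepsilon*\nu_t\|_{L^2}^2\,dt\;\le\;\frac12\,\mathbb E\int_0^T\Phi''(X_t-\tilde X_t)\,(\gamma_t^2+\tilde\gamma_t^2)\,dt\;\le\;M .$$
As $\varepsilon\to0$, any weak limit point of $j_\varepsilon*\nu_t$ in $L^2([0,T]\times\mathbb R)$ is a density of $dt\,\nu_t(dx)$ and obeys the same bound. ∎

## 3. Existence: proof of Theorem 1, part 1

We use time stepping and compactness, a method that goes back to Skorokhod. See [7] for McKean–Vlasov equations and [10] for discontinuous coefficients.

**Step 1: the scheme.** Write $t_n=\lfloor nt\rfloor/n$. Starting from $X_0^n\sim\rho$, solve
$$dX^n_t=\mathbf 1_{\{X^n_t>0\}}\Big[B(t,X^n_t,m^n_t)\,dt+\frac{\sigma(t,X^n_t,m^n_t)}{D^n_t}\,dW_t\Big],$$
where
$$m^n_t=\mathcal L(X^n_{t_n}),\qquad D^n_t=1+p(m^n_t)\,\theta(t,X^n_{t_n},m^n_t).$$
On each grid interval, $m^n$ and $D^n$ are known at the left endpoint. So we are solving an ordinary Lipschitz SDE and stopping it at $0$. By induction over the grid, $S_t=\sup_{s\le t}X^n_s$ belongs to $L^q$.

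By (1) and the Burkholder–Davis–Gundy inequality, for $h\le1$,
$$\|S_{t+h}\|_q\le\|S_t\|_q+C\sqrt h\,\big(1+\|S_{t+h}\|_q\big). \tag{2}$$
Choose $h$ with $C\sqrt h\le\frac12$ and iterate. This gives $\|S_T\|_q\le K$, with $K$ independent of $n$.

Thus $X^n$ reaches $[R,\infty)$ with probability at most $K/R$, and until then its coefficients are bounded uniformly in $n$. By Kolmogorov's criterion, the laws of the $X^n$ are tight. Passing to a subsequence and using Skorokhod's representation, we may assume that $X^n\to X$ uniformly, almost surely.

Then $X\ge0$ and $\|\sup_tX_t\|_q\le K$. Put $\mu_t=\mathcal L(X_t)$. Since $q>1$, uniform integrability gives $\mathcal W_1(m^n_t,\mu_t)\to0$ for every $t$.

**Step 2: default.** Apply Lemma 4 with $I=(0,\infty)$. By Cauchy–Schwarz, for every open $A\subset(0,T)\times(0,\infty)$,
$$\mathbb E\int_0^T\mathbf 1_A(t,X^n_t)\,dt\le C\,|A|^{1/2},$$
where $|A|$ is Lebesgue measure. By Fatou's lemma the same bound holds for $X$. By outer regularity,
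$$\mu_t\text{ is absolutely continuous on }(0,\infty)\text{ for a.e. }t. \tag{3}$$

Now take $A=(0,T)\times(0,\varepsilon)$. Since both processes are nonnegative,
$$\mathbb E\int_0^T\big|\mathbf 1_{\{X^n_t>0\}}-\mathbf 1_{\{X_t>0\}}\big|\,dt\le2C\sqrt{T\varepsilon}+T\,\mathbb P\Big(\sup_t|X^n_t-X_t|\ge\varepsilon\Big).$$
So the left side tends to $0$. Also, $t\mapsto\mathbb P(X^n_t>0)$ is monotone, so
$$\int_0^T\big|p(m^n_t)-\mathbb P(X^n_t>0)\big|\,dt\le\frac1n.$$
Along a further subsequence, therefore,
$$\mathbf 1_{\{X^n_t>0\}}\to\mathbf 1_{\{X_t>0\}}\quad dt\otimes\mathbb P\text{-a.e.},\qquad d(m^n_t,\mu_t)\to0\quad\text{for a.e. }t. \tag{4}$$

**Step 3: the limit.** By (C) and (3), for a.e. $t$ and almost surely on $\{X_t>0\}$, the point $(X_t,\mu_t)$ is a continuity point of $\theta(t,\cdot,\cdot)$. By (4),
$$D^n_t\to1+p(\mu_t)\,\theta(t,X_t,\mu_t)\qquad dt\otimes\mathbb P\text{-a.e. on }\{X_t>0\}. \tag{5}$$
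This is the only use of (C).

For $\varphi\in C_c^2(\mathbb R)$, the process
$$M^n_t=\varphi(X^n_t)-\int_0^t\mathbf 1_{\{X^n_s>0\}}\Big[B(s,X^n_s,m^n_s)\,\varphi'(X^n_s)+\frac{\sigma^2(s,X^n_s,m^n_s)}{2(D^n_s)^2}\,\varphi''(X^n_s)\Big]ds$$
is a martingale in the filtration of $X^n$. The integrands are uniformly bounded, and they converge a.e. by (4) and (5). Hence $M^n_t$ converges boundedly and almost surely to the corresponding expression $M_t$ for (E).

For $s<t$ and bounded continuous $H$, the identity $\mathbb E[(M^n_t-M^n_s)H(X^n_{\cdot\wedge s})]=0$ passes to the limit. So $X$ solves the martingale problem of (E). It therefore satisfies (E) on an extension of the probability space [8, Section 5.4.B].

**Step 4: $X$ stays at $0$.** Let $\tau$ be the first zero of $X$, and $\tau'$ the first later time at which $X=1$. For large $k$, the function $u(x)=1-e^{-kx}$ satisfies $Bu'+\frac12\Sigma^2u''\le0$ at all $(t,x,\mu_t)$ with $x\in[0,1]$. Itô's formula between $t\wedge\tau$ and $t\wedge\tau'$ gives
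$$\mathbb E\big[u(X_{t\wedge\tau'});\,\tau\le t\big]\le0\quad\text{for all }t.$$
Since $u>0$ on $(0,1]$, the process $X$ vanishes after $\tau$. ∎

## 4. Optimality: proof of Theorem 1, part 2

A deviation from $\pi^*$ can only lower the drift, so we need a comparison principle that allows measurable volatility. By Lemma 4, distribution functions lie in the Sobolev space $H^1$, and the classical energy proof of the weak maximum principle applies to them. This is a one-sided relative of the $H^{-1}$ method for uniqueness in Fokker–Planck equations; see [1].

**Lemma 5.** *Let $B$ and $\Sigma\ge\lambda$ be locally bounded Borel functions on $[0,T]\times\mathbb R_+$. Let $X,Y\ge0$, possibly on different spaces, have the same initial law and satisfy*
$$dX_t=\mathbf 1_{\{X_t>0\}}\big[B(t,X_t)\,dt+\Sigma(t,X_t)\,dW_t\big],$$
$$dY_t=\mathbf 1_{\{Y_t>0\}}\big[(B(t,Y_t)-h_t)\,dt+\Sigma(t,Y_t)\,d\tilde W_t\big],$$
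*where $h\ge0$ is bounded and progressively measurable. Then $\mathbb P(Y_T>x)\le\mathbb P(X_T>x)$ for all $x$.*

*Proof.* Stop each process on entering $[R,\infty)$, and replace an initial value above $R$ by $R$. It suffices to compare the stopped processes and let $R\to\infty$. So we may assume that both take values in $[0,R]$, and that the indicators in their equations are those of $I=(0,R)$.

Put $a=\Sigma^2/2$ and
$$w_t(x)=\mathbb P(Y_t>x)-\mathbb P(X_t>x),\qquad x\in I.$$
Let $\|\cdot\|$ be the norm of $L^2(I)$, and let a prime denote $\partial_x$. By Lemma 4, for a.e. $t$ the variables $X_t$ and $Y_t$ have densities $f_t$ and $g_t$ on $I$. Thus $w_t'=f_t-g_t$ and $\int_0^T\|w_t\|_{H^1}^2dt<\infty$.

For $\varphi\in C^1[0,R]$, Itô's formula for a primitive of $\varphi$ gives
$$\int_Iw_t\varphi\,dx=\int_0^t\ell_s(\varphi)\,ds,\qquad \ell_s(\varphi)=-\int_I(a\varphi'+B\varphi)\,w_s'\,dx-\mathbb E\big[h_s\varphi(Y_s);\,Y_s\in I\big]. \tag{6}$$
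The functional $\ell_s$ is continuous on $H^1(I)$, with norm at most $C(1+\|w_s\|_{H^1})$.

We want to test (6) against $w_s^+$. Let $\Pi_N$ be the orthogonal projection of $L^2(I)$ onto the span of $\cos(k\pi x/R)$, $0\le k\le N$. It does not increase the $H^1$ norm, because $(\Pi_Nv)'$ is the projection of $v'$ onto the corresponding sines. By (6) and the chain rule in finite dimension,
$$\tfrac12\|(\Pi_Nw_t)^+\|^2=\int_0^t\ell_s\big(\Pi_N[(\Pi_Nw_s)^+]\big)\,ds .$$
The argument of $\ell_s$ has $H^1$ norm at most $\|w_s\|_{H^1}$. It tends to $w_s^+$ in $L^2$, hence weakly in $H^1$. By dominated convergence, and since $h\ge0$,
$$\tfrac12\|w_t^+\|^2=\int_0^t\ell_s(w_s^+)\,ds\le-\int_0^t\!\!\int_I\Big(a\,|(w_s^+)'|^2+B\,w_s^+(w_s^+)'\Big)dx\,ds\le\int_0^t\!\!\int_I\frac{B^2}{4a}\,(w_s^+)^2\,dx\,ds .$$
The ratio $B^2/a$ is bounded, so Gronwall's lemma gives $w_T\le0$ a.e. By right-continuity, this holds for every $x\in[0,R)$. ∎

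Now let $X$ be any weak solution of (E).

**Moments.** We first check that the bound $\|S_T\|_q\le K$, where $S_t=\sup_{s\le t}X_s$, is automatic. Suppose $\mathbb P(X_t>0)>0$. The integrals of $|B|$ and $\Sigma^2$ are finite along some path that survives until $t$. Since $B$ and $\sigma$ are Lipschitz in $x$, the function $|B(s,0,\mu_s)|+\sigma^2(s,0,\mu_s)$ is then integrable on $[0,t]$.

The usual linear-growth estimate gives $S_t\in L^q$, and (2) gives $\|S_t\|_q\le K$. After the supremum of such times $t$ the process vanishes, so $\|S_T\|_q\le K$.

**Consistency.** We have $\pi^*(t,x,y)=\theta(t,y,\mu_t)$ and $\theta B=B^+$. By (1),
$$\int_{(0,\infty)}\pi^*(t,x,y)B(t,y,\mu_t)\,\mu_t(dy)=c(t,\mu_t),\qquad\int_{(0,\infty)}\pi^*(t,y,x)\,\mu_t(dy)=p(\mu_t)\,\theta(t,x,\mu_t).$$
The consistency equations are therefore the definitions of $B$ and $\Sigma$.

**Optimality.** Every strategy $\beta$ satisfies $\beta B\le B^+=\pi^*B$, so $\psi\le0$. By (1) and the moment bound, both $\psi$ and $h_t=-\Sigma(t,X_t,\mu_t)\psi_t\ge0$ are bounded.

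By Girsanov's theorem, $X$ under $\mathbb P^\beta$ is a process $Y$ as in Lemma 5, with coefficients $B(t,x,\mu_t)$ and $\Sigma(t,x,\mu_t)$. Hence
$$\mathbb P^\beta(X_T>x)\le\mathbb P(X_T>x)\quad\text{for all }x.$$
It follows that $\mathbb E^\beta U(X_T)\le\mathbb E\,U(X_T)$ for every nondecreasing $U$. These expectations exist because $U\ge U(0)$, and they are finite when $U$ is Lipschitz.

This completes the proof of Theorem 1. ∎

## 5. Without condition (C)

Both results in this section reflect the sliding motion of discontinuous differential equations, and Theorem 3 follows Filippov's remedy of convexifying at the discontinuity [6].

### Proof of Proposition 2

Take $\sigma=1$, $\rho=\delta_1$ and
$$b(t,x,m)=\big(g(t,m)-|x-1|\big)^+,\qquad g(t,m)=\int\big(1-\cos(y-1)\big)\,m(dy)-\frac t4 .$$
Then $0\le b\le2$ and (L) holds. For $\eta>0$, the indicator in (A2) is identically $1$. For $\eta=0$, it equals $\mathbf 1_{\{|x'-1|<g(t,m')\}}$, which is continuous at $(x,m)$ unless $|x-1|=g(t,m)$. So (A2) holds for every $(t,m,\eta)$, with at most two exceptional points $x$.

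Suppose that $X$ solves (E). Write $p_t=p(\mu_t)$, $c_t=c(t,\mu_t)$ and $z(t)=g(t,\mu_t)$. Since $b\ge0$,
$$c_t=\mathbb E\big[b(t,X_t,\mu_t);\,X_t>0\big].$$
If $c_t>0$, then $\theta(t,\cdot,\mu_t)\equiv1$. If $c_t=0$, then $\theta(t,X_t,\mu_t)=0$ almost surely on $\{X_t>0\}$. So, until absorption, $X$ has the deterministic volatility
$$s(t)=\big(1+p_t\mathbf 1_{\{c_t>0\}}\big)^{-1}.$$

The drift is bounded. By Girsanov's theorem, the law of $X$ is equivalent to that of $1+\int_0^\cdot s\,dW$ stopped at $0$. Hence $\mu_t$ charges every neighbourhood of $1$, and so $c_t>0$ if and only if $z(t)>0$.

By Itô's formula, $z$ is Lipschitz, $z(0)=0$, and for a.e. $t$,
$$z'(t)=\mathbb E\Big[B\sin(X_t-1)+\tfrac12s(t)^2\cos(X_t-1);\,X_t>0\Big]-\tfrac14 .$$
As $t\downarrow0$ we have $X_t\to1$ and $p_t\to1$. Therefore
$$z'(t)=\begin{cases}-\frac18+o(1)&\text{if }z(t)>0,\\[2pt] \phantom{-}\frac14+o(1)&\text{if }z(t)\le0.\end{cases}$$
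Thus $(z^2)'\le0$ a.e. near $0$, so $z$ vanishes near $0$. Then $z'=0$ there, which contradicts the second line. ∎

The same computation applies to $b=g(t,m)$, for which $B=g$ and $\theta=\mathbf 1_{\{g>0\}}$. For each $(m,\eta)$, this drift satisfies the jointly continuous version of (A2) at all but at most one time. So the null set of times cannot be allowed to depend on $(m,\eta)$.

### Proof of Theorem 3

Here, and only here, we use the superposition principle, in the following special case of [2, Theorem 1.1].

> Let $L=v(t,x)\partial_x+a(t,x)\partial_x^2$ have Borel coefficients with $a\ge0$ and $|v|+\sqrt a\le C(1+|x|)$. Let $(\mu_t)_{t\le T}$ be a weakly continuous family of probability measures on $\mathbb R$ such that $\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\int_0^t\!\int L\varphi\,d\mu_s\,ds$ for all $t$ and all $\varphi\in C_c^\infty$. Then the martingale problem for $L$ has a continuous solution with marginals $\mu_t$.

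Steps 1 and 2 of Section 3 do not use (C). The convergence in (5) still holds on $\{B(t,X_t,\mu_t)\ne0\}$, because $\theta(t,\cdot,\cdot)$ is continuous wherever $B\ne0$.

Along a subsequence, $(D^n)^{-2}$ converges weakly in $L^2(dt\otimes\mathbb P)$ to some $r$. By (4), $(1+p(\mu_t))^{-2}\le r_t\le1$. So the conditional expectation of $r$ given $(t,X_t)$, under $T^{-1}dt\otimes\mathbb P$, can be written as
$$\big(1+p(\mu_t)\,\vartheta(t,X_t)\big)^{-2}.$$
Here $\vartheta:[0,T]\times\mathbb R\to[0,1]$ is Borel, and we may take $\vartheta(t,x)=\theta(t,x,\mu_t)$ wherever $B(t,x,\mu_t)\neq0$.

Let $n\to\infty$ in $\mathbb EM^n_t=\mathbb EM^n_0$. All factors other than $(D^n)^{-2}$ converge boundedly a.e. Hence $(\mu_t)$ satisfies the hypothesis of the superposition principle with
$$v=\mathbf 1_{\{x>0\}}B(t,x,\mu_t),\qquad a=\mathbf 1_{\{x>0\}}\frac{\sigma^2(t,x,\mu_t)}{2\,(1+p(\mu_t)\vartheta(t,x))^2}.$$
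We obtain a process with marginals $\mu_t$ that satisfies (E) with $\vartheta$ in place of $\theta$. It is nonnegative because it is continuous and its marginals live on $\mathbb R_+$. It is absorbed at $0$ by Step 4.

Section 4 used only three properties of $\theta$:
$$0\le\theta\le1,\qquad\theta B=B^+,\qquad(1+p\theta)B=b+c.$$
All three hold for $\vartheta$. So that section gives the moment bound and shows that $\pi(t,x,y)=\vartheta(t,y)$ is an equilibrium strategy. ∎
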